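\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}

\title[The fundamental group of ancient Ricci flows]{A short proof that non-collapsed ancient Ricci flows have finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bamler's theorem that a non-collapsed ancient Ricci flow has finite fundamental group.
It rests on the maximum principle and the non-positivity of the Nash entropy, and it also yields the exact formula for the order of the group.
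The same computation leads to a simpler proof of his theorem relating this group to the tangent flows at infinity.
\end{abstract}

\maketitle

\section{Introduction}
Smooth blow-up limits of finite-time singularities of compact Ricci flows are ancient and non-collapsed, so one would like to know which manifolds carry such flows.
Bamler \cite{Bam21} proved that their fundamental groups are finite.
His argument compares the volume of a ball in the manifold with that of a ball in its universal cover.
It draws on the theory developed in \cite{Bam20a}: the existence of $H_n$-centers, the monotonicity of the Wasserstein distance, and the lower and upper volume bounds \cite[Theorems~6.2, 8.1]{Bam20a}.
This bounds the order of the group up to a dimensional factor.
To find the exact order, he then applies the compactness and partial regularity theory of \cite{Bam23, Bam20b} to both flows.

The purpose of this note is to obtain the finiteness and the exact order without these tools.
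Apart from basic properties of the heat equation, the only input is Perelman's inequality $\NN \leq 0$ for the Nash entropy, which also enters the last step of Bamler's proof.

The idea is as follows.
The conjugate heat kernel on the universal cover has more entropy than its projection, and the excess measures how widely it is spread over the sheets of the covering.
By Bernstein's gradient estimate, any fixed deck transformation changes this kernel by only $O(\tau^{-1/2})$ in $L^1$ after time $\tau$.
So if there are $m$ distinct deck transformations, then the excess is at least $\log m - o(1)$.
On the other hand, the excess is bounded, because the Nash entropy of the cover is non-positive and that of the base is bounded from below.

Let us describe the origins of this argument.
That kernels based at different lifts of a point approach each other is an observation from \cite{Bam21}; what we add is that it can be inserted directly into the entropy integral.
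Y.~Zhang \cite[proof of Proposition~3.3]{Zha21} noted that passing to a finite cover does not decrease the Nash entropy, and our Claim~\ref{Cl_entropy} is a quantitative improvement of his inequality.
The link between entropy and asymptotic invariance is familiar from random walks on groups \cite{Der80, KV83}.
The theorem itself is modeled on a result of Li \cite{Li86} and Anderson \cite{And90} for manifolds of non-negative Ricci curvature and Euclidean volume growth, and Li's proof also uses the heat kernel.
Before \cite{Bam21}, Yokota \cite[Section~3.3]{Yok09} had proved finiteness, together with the analogous formula for the order, for ancient flows of positive asymptotic reduced volume.
We are not aware of a proof that his hypothesis follows from the entropy bound in general.
\bigskip

Throughout the paper, an \emph{ancient flow} is a Ricci flow $(M,(g_t)_{t \leq 0})$ on a connected $n$-manifold such that each $g_t$ is complete and the curvature is bounded on $M \times [-\tau,0]$ for each $\tau < \infty$.
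We write $\square = \partial_t - \triangle$ for the heat operator, $K(x,t;y,s)$ for its heat kernel, and $d\nu_{x,t;s} = K(x,t;\cdot,s) \, dg_s$.
The pointed Nash entropy is
\[ \NN_{x,t}(\tau) = - \int_M \log K(x,t;\cdot,t-\tau) \, d\nu_{x,t;t-\tau} - \frac n2 \log (4\pi\tau) - \frac n2 . \]
It is non-increasing in $\tau$, and we denote its limit by $\NN_{x,t}(\infty)$.
As in \cite{Bam21}, the flow is \emph{non-collapsed} if $\NN_{x,t}(\infty) > -\infty$ for some $(x,t)$.
This is equivalent to a uniform lower bound on Perelman's $\mu$-functional \cite{CMZ21b}.

The main result is \cite[Theorem~1.1]{Bam21}.

\begin{Theorem} \label{Thm_finite}
If $(M,(g_t)_{t \leq 0})$ is an ancient flow and $\NN_{x,t}(\infty) > -\infty$ for some $(x,t)$, then $\pi_1(M)$ is finite, of order at most $\exp(-\NN_{x,t}(\infty))$.
\end{Theorem}

One further application of Jensen's inequality gives \cite[Corollary~1.8]{Bam21}.

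\begin{Corollary} \label{Cor_order}
In the same setting, let $\td\NN$ be the pointed Nash entropy of the lifted flow on the universal cover and let $\td x$ be a lift of $x$.
Then
\[ \log \# \pi_1(M) = \td\NN_{\td x,t}(\infty) - \NN_{x,t}(\infty). \]
\end{Corollary}

The following example shows the mechanism at work in a collapsed flow.

\begin{Example}
For the static flow on $S^1 \times \IR^{n-1}$, the heat kernel of the cover $\IR^n$ is spread over roughly $\sqrt\tau$ sheets after time $\tau \gg 1$.
Accordingly, $\td\NN \equiv 0$ and $\NN(\tau) = - \log \sqrt\tau + O(1)$.
\end{Example}

Our method also simplifies the proof of \cite[Theorem~1.2]{Bam21}.
This theorem concerns tangent flows at infinity, which are limits of parabolic blow-downs.
By \cite{Bam20b}, such a limit is given by a metric space $(X,d)$ whose regular part $\RR_X$ carries a gradient shrinking soliton $(g_X,f)$.

\begin{Theorem} \label{Thm_tangent}
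If $(X,d,\RR_X,g_X,f)$ represents a tangent flow at infinity of a non-collapsed ancient flow $(M,(g_t)_{t\leq 0})$, then there is an epimorphism $\phi : \pi_1(\RR_X) \to \pi_1(M)$.
Moreover, every open $U \Subset \RR_X$ admits a smooth embedding $\psi : U \to M$ for which $\psi_*$ equals the composition $\pi_1(U) \to \pi_1(\RR_X) \xrightarrow{\phi} \pi_1(M)$.
\end{Theorem}

In \cite{Bam21} the sets $U$ are called bounded; we take this to mean relatively compact in $\RR_X$, as does the proof given there.
The structure theory of $X$ is needed even to state Theorem~\ref{Thm_tangent}.
However, we do not need a tangent flow of the cover, curvature radius estimates, or limits of covering maps and group actions.
We do not reprove \cite[Theorem~1.7]{Bam21}, which describes the tangent flow of the cover.

\section{Proofs}
The following standard facts hold on every ancient flow, whether or not it is collapsed.
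References for non-compact $M$ are given in Appendix~\ref{appendix}.
\begin{enumerate}[label=(F\arabic*)]
\item \label{F_kernel} Each $\nu_{x,t;s}$ is a probability measure with positive density.
For bounded, continuous $h$, the function $v(x,t) = \int h \, d\nu_{x,t;s}$ solves $\square v = 0$ with $v(\cdot,s) = h$.
If $h \in C^\infty_c(M)$, then $|\nabla v|$ is bounded on $M \times [s,0]$.
\item \label{F_max} If $w$ is bounded and $\square w \leq 0$ on $M \times [s,0]$, then $w \leq \sup_M w(\cdot,s)$.
\item \label{F_Nash} The integral defining $\NN_{x,t}(\tau)$ converges absolutely and $\NN_{x,t}(\tau) \leq 0$.
This is a consequence of Perelman's entropy formula \cite{Per02}; see \cite{HN14} or \cite[Proposition~5.2]{Bam20a}.
\end{enumerate}

After restricting the flow and shifting time, we may assume that the basepoint is $(x,0)$.
Let $\pi : (\td M, \td g_t) \to (M,g_t)$ be the universal Riemannian cover, $\Gamma \cong \pi_1(M)$ its deck group and $\td x$ a lift of $x$.
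The lifted flow is again an ancient flow.
Given $\tau > 0$, we set
\[ \nu := \nu_{x,0;-\tau}, \qquad \td\nu := \nu_{\td x,0;-\tau}, \qquad k := K(x,0;\cdot,-\tau), \]
and for $\alpha \in \Gamma$,
\[ u_\alpha := \td K(\alpha \td x,0;\cdot,-\tau), \qquad u := u_e, \qquad |\alpha| := d_{\td g_0}(\td x, \alpha \td x). \]
Note that $u_\alpha = u \circ \alpha^{-1}$ and that $|\alpha|$ does not depend on $\tau$.
Bounded solutions of the heat equation lift from $M$ to $\td M$, where they are determined by their initial data due to \ref{F_max}.
So \ref{F_kernel} gives
\begin{equation} \label{eq_sum}
 \pi_* \td\nu = \nu, \qquad \text{that is,} \qquad k \circ \pi = \sum_{\alpha \in \Gamma} u_\alpha \quad \text{almost everywhere.}
\end{equation}
\medskip

\begin{proof}[Proof of Theorem~\ref{Thm_finite} and Corollary~\ref{Cor_order}]
We begin with Bernstein's gradient estimate, in dual form.

\begin{Claim} \label{Cl_L1}
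For all $\alpha \in \Gamma$ we have $\displaystyle \int_{\td M} |u_\alpha - u| \, d\td g_{-\tau} \leq \frac{|\alpha|}{\sqrt{2\tau}}$.
\end{Claim}

\begin{proof}
Let $h \in C^\infty_c(\td M)$ with $|h| \leq 1$, and let $v$ be the bounded solution of $\square v = 0$ with $v(\cdot,-\tau) = h$.
On a Ricci flow we have $\square v^2 = -2|\nabla v|^2$ and $\square |\nabla v|^2 = -2|\nabla^2 v|^2$.
So for any constant $a$,
\begin{equation} \label{eq_Bochner}
 \square \big( v^2 + 2(t+a) |\nabla v|^2 \big) = -4(t+a) |\nabla^2 v|^2 .
\end{equation}
Taking $a = \tau$ and applying \ref{F_max}, we find that $2\tau |\nabla v|^2 \leq 1$ at time $0$.
Therefore
\[ \int_{\td M} h \, (u_\alpha - u) \, d\td g_{-\tau} = v(\alpha \td x,0) - v(\td x,0) \leq \frac{|\alpha|}{\sqrt{2\tau}} . \]
Now take the supremum over $h$.
\end{proof}

\begin{Claim} \label{Cl_entropy}
For every finite set $S \subset \Gamma$ with $e \in S$,
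\[ \td\NN_{\td x,0}(\tau) - \NN_{x,0}(\tau) \geq \log \# S - \frac1{\sqrt{2\tau}} \sum_{\alpha \in S} |\alpha| . \]
\end{Claim}

\begin{proof}
By \eqref{eq_sum},
\begin{equation} \label{eq_gap}
 \td\NN_{\td x,0}(\tau) - \NN_{x,0}(\tau)
 = \int_M \log k \, d\nu - \int_{\td M} \log u \, d\td\nu
 = \int_{\td M} \log \bigg( \sum_{\alpha \in \Gamma} \frac{u_\alpha}{u} \bigg) d\td\nu .
\end{equation}
Discard the terms with $\alpha \notin S$.
The remaining sum is at least $1$, since $e \in S$.
As $\log$ is $1$-Lipschitz on $[1,\infty)$, we obtain
\[ \log \bigg( \sum_{\alpha \in S} \frac{u_\alpha}{u} \bigg) \geq \log \# S - \sum_{\alpha \in S} \Big| \frac{u_\alpha}{u} - 1 \Big| . \]
Integrate this against $d\td\nu = u \, d\td g_{-\tau}$ and use Claim~\ref{Cl_L1}.
\end{proof}

Let $\tau \to \infty$ in Claim~\ref{Cl_entropy} and apply \ref{F_Nash} to $\td M$.
This gives
\[ \log \# S \leq \td\NN_{\td x,0}(\infty) - \NN_{x,0}(\infty) \leq - \NN_{x,0}(\infty) . \]
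The right-hand side is finite and independent of $S$, which proves Theorem~\ref{Thm_finite}.

We may now take $S = \Gamma$ to obtain one inequality of Corollary~\ref{Cor_order}.
For the other, note that by Jensen's inequality the right-hand side of \eqref{eq_gap} is at most $\log \sum_{\alpha \in \Gamma} \int u_\alpha \, d\td g_{-\tau} = \log \# \Gamma$.
\end{proof}
\bigskip

The rest of this section concerns tangent flows at infinity.
We use the following parts of their description; see \cite[Definition~2.15, Theorems~2.5, 2.18, 2.40]{Bam20b}, and \cite[Appendix~A]{Bam21} for the validity of that theory on non-compact manifolds.
\begin{enumerate}[label=(T\arabic*)]
\item \label{T_space} The space $(X,d)$ is the completion of the connected Riemannian manifold $(\RR_X,g_X)$, and its closed balls are compact.
The measure $d\nu_X = (4\pi)^{-n/2} e^{-f} dg_X$ has mass $1$ on $\RR_X$.
The function $f - |\nabla f|^2 - R$ is constant and $R \geq 0$, so $f$ is bounded from below.
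\item \label{T_sing} On bounded subsets of $X$, the closed set $\SS_X = X \setminus \RR_X$ has Minkowski dimension at most $n-4$, and balls of radius $r \leq 1$ have volume $O(r^n)$.
So the $r$-neighborhood of $\SS_X$ meets any bounded subset of $\RR_X$ in a set of volume $O(r^3)$.
\item \label{T_conv} There are $\tau_i \to \infty$, open sets $U_1 \subset U_2 \subset \ldots$ exhausting $\RR_X$, and embeddings $\psi_i : U_i \to M$ such that $\tau_i^{-1} \psi_i^* g_{-\tau_i} \to g_X$ and $\psi_i^* d\nu_{x,0;-\tau_i} \to d\nu_X$ in $C^\infty_{\loc}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Thm_tangent}]
Let $h \in C_c^\infty(\td M)$ and define $v$ as in the proof of Claim~\ref{Cl_L1}.
Taking $a = 0$ in \eqref{eq_Bochner} shows that $v^2 + 2t|\nabla v|^2$ is a supersolution of the heat equation on $[-\tau,0]$.
Comparing it at $(\td x,0)$ with the solution that has the same initial data, we recover the Poincar\'e inequality of Hein and Naber \cite{HN14}:
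\begin{equation} \label{eq_Poincare}
 \int_{\td M} \big( h^2 - 2\tau |\nabla h|^2 \big) d\td\nu \leq \bigg( \int_{\td M} h \, d\td\nu \bigg)^2 .
\end{equation}
We will apply it to a cutoff function of the usual kind (compare \cite[Proposition~1.6]{CMZ24}).
Fix $p \in \RR_X$.

\begin{Claim} \label{Cl_cutoff}
There is an $\eta \in C^\infty_c(\RR_X)$ with $0 \leq \eta \leq 1$ and
\[ \int_{\RR_X} \big( \eta^2 - 2|\nabla \eta|^2 \big) d\nu_X > \frac23 . \]
\end{Claim}

\begin{proof}
Let $\zeta(s) := \min \{ 1, (2-s)_+ \}$ and
\[ \eta := \zeta \big( d(p,\cdot)/L \big) \cdot \big( 1 - \zeta ( d(\SS_X, \cdot)/r ) \big), \]
omitting the second factor if $\SS_X = \emptyset$.
This is a Lipschitz function with compact support in $\RR_X$.
By \ref{T_space} and \ref{T_sing}, for small $r$,
\[ \int_{\RR_X} |\nabla \eta|^2 \, d\nu_X \leq 2L^{-2} + 2r^{-2} \cdot C(L) r^3 . \]
If we let $r \to 0$ and then $L \to \infty$, this bound tends to $0$, while $\int \eta^2 \, d\nu_X \to 1$.
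So we can fix suitable $L, r$ and mollify $\eta$.
\end{proof}

Exhaust $\RR_X$ by interiors $\Omega_1 \subset \Omega_2 \subset \ldots$ of compact, connected, smooth domains such that $\{ p \} \cup \supp \eta \subset \Omega_1$.

\begin{Claim} \label{Cl_onto}
For large $i$, the map $(\psi_i)_* : \pi_1(\Omega_1) \to \pi_1(M)$ is surjective.
\end{Claim}

\begin{proof}
Set $\tau := \tau_i$ and $V := \psi_i(\Omega_1)$.
For each component $W$ of $\pi^{-1}(V)$, let $h_W$ be equal to $\eta \circ \psi_i^{-1} \circ \pi$ on $W$ and zero elsewhere.
Since $\Gamma$ is finite, $h_W \in C^\infty_c(\td M)$.
Apply \eqref{eq_Poincare} to each $h_W$ and sum over $W$.
By \eqref{eq_sum} and \ref{T_conv}, the sum of the left-hand sides converges to the integral in Claim~\ref{Cl_cutoff}.
So for large $i$,
\[ \frac23 < \sum_W \td\nu(W)^2 \leq \max_W \td\nu(W) . \]
Fix a component $W$ with $\td\nu(W) > \frac23$.
By Claim~\ref{Cl_L1} we have, for large $i$ and all $\alpha \in \Gamma$,
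\[ \td\nu(\alpha^{-1} W) = \int_W u_\alpha \, d\td g_{-\tau} \geq \td\nu(W) - \frac{|\alpha|}{\sqrt{2\tau_i}} > \frac13 . \]
So the components $\alpha^{-1} W$ and $W$ intersect, and hence coincide.
Thus a point $\td y \in W$ can be joined within $W$ to each of its translates.
These paths project to loops in $V$ that represent all elements of $\pi_1(M, \pi(\td y))$.
As $V$ is connected, the claim follows.
\end{proof}

Choose diffeomorphisms $\xi_i$ of $M$ with $\xi_i(\psi_i(p)) = x$.
Each group $\pi_1(\Omega_j,p)$ is finitely generated, so it has only finitely many homomorphisms to the finite group $\pi_1(M,x)$.
After passing to a diagonal subsequence, we may therefore assume that for each $j$ the map
\[ \phi_j := (\xi_i \circ \psi_i)_* : \pi_1(\Omega_j,p) \longrightarrow \pi_1(M,x) \]
is the same for all large $i$.
The maps $\phi_j$ are compatible with the inclusions, so they define a homomorphism $\phi$ on $\pi_1(\RR_X,p) = \varinjlim \pi_1(\Omega_j,p)$.
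It is surjective by Claim~\ref{Cl_onto}.
Finally, any $U \Subset \RR_X$ lies in some $\Omega_j$, and we can take $\psi := \xi_i \circ \psi_i |_U$ for large $i$.
(If $U$ is based at a point other than $p$, then basepoints are moved along a path in $\Omega_j$ and along its image in $M$.)
\end{proof}

\appendix
\section{The standard facts in the non-compact case} \label{appendix}
We indicate why \ref{F_kernel}--\ref{F_Nash} apply to every ancient flow, with no uniform lower bound on the injectivity radius.
On each compact time-interval the metrics $g_t$ are uniformly equivalent, and by Shi's estimates all derivatives of the curvature are bounded.
\begin{enumerate}[label=\arabic*.]
\item The maximum principle \ref{F_max} is contained in \cite[Theorem~12.10]{ChowII}.
\item The heat kernel is constructed in \cite[Chapter~24]{ChowIII} and satisfies Gaussian upper and lower bounds \cite[Theorems~26.25, 26.31]{ChowIII}.
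In particular, $k \leq C \exp(-d_{g_0}^2(x,\cdot)/C)$, where $C$ may depend on $x$, $\tau$ and the flow.
Since volumes of balls grow at most exponentially, the function $k \, |{\log k}| \leq C' \sqrt{k}$ is integrable.
\item For the gradient bound in \ref{F_kernel}, pull back $v$ by the exponential map of $g_s$ at any point to a ball of small, fixed radius.
The resulting equation is uniformly parabolic.
Its coefficients and initial data are bounded in each $C^m$, independently of the point, and $|v| \leq \sup |h|$.
So local Schauder estimates bound $|\nabla v|$ uniformly up to time $s$.
\item Write $k = (4\pi\tau)^{-n/2} e^{-f}$.
Perelman's Harnack inequality
\[ \tau \big( 2\triangle f - |\nabla f|^2 + R \big) + f - n \leq 0 \]
was extended to the present setting by Chau, Tam and Yu \cite[Section~7]{CTY11}.
The integral of its left-hand side against $\nu$ is Perelman's entropy $\mathcal{W}(\tau) = \frac{d}{d\tau} (\tau \NN_{x,0}(\tau))$, and the Gaussian bounds imply that $\tau \NN_{x,0}(\tau) \to 0$ as $\tau \to 0$.
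Hence $\NN_{x,0} \leq 0$.
For the monotonicity of $\mathcal{W}$ and $\NN$ under bounded curvature, see also \cite[Section~2.2]{CMZ21a}.
\end{enumerate}

\end{document}
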